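\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\k}{\mathbbm{k}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\boldx}{{\mathbf{x}}}
\newcommand{\boldb}{{\mathbf{b}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The colorful Hochster formula by factoring monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hochster formula, Stanley--Reisner, Koszul complex, star, simplicial poset, depth}
\subjclass{13F55, 13D02}

\begin{abstract}
We give short proofs of two theorems of Adams and Reiner. The main one is their colorful Hochster formula. A unique factorization of monomials shows that the Koszul complex of a properly colored simplicial complex is a direct sum of cochain complexes of stars. The stars of nonempty faces are cones, and the remaining summands give the formula. No case analysis, chain contraction or sign computation is needed. We also give a direct proof that the universal parameters detect the depth of the face ring of a simplicial poset.
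\end{abstract}

\maketitle

\section{Introduction}

Adams and Reiner \cite{AR} proved one theorem about Stanley--Reisner rings of colored complexes, and a second about face rings of simplicial posets. This note reproves both, in two independent parts.

\subsection{Part 1. The colorful Hochster formula}
Let $\Delta$ be a simplicial complex whose vertices are properly colored by $[d]=\{1,\ldots,d\}$. Its Stanley--Reisner ring $\k[\Delta]$ is an $\N^d$-graded module over $A=\k[z_1,\ldots,z_d]$, with $z_j$ acting as the sum of the variables of color $j$. The {\it colorful Hochster formula} \cite[Thm.~3.3]{AR} states that $\Tor^A(\k[\Delta],\k)$ lives in square-free multidegrees, and that in the multidegree $\epsilon_S$ indexed by $S\subseteq[d]$ it is
$$
\Tor^A_m(\k[\Delta],\k)_{\epsilon_S}\cong \tilde H^{\#S-m-1}(\Delta|_S,\k),
$$
compatibly with color-preserving symmetries. Here $\Delta|_S$ consists of the faces that use only colors from $S$. Giving all vertices different colors recovers the formula of Hochster \cite[Thm.~5.1]{Hochster}.

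The proof in \cite{AR}, like Hochster's, examines the Koszul complex in two cases. In a multidegree that is not square-free, it constructs a chain contraction and verifies it in two subcases. In a square-free multidegree, it matches Koszul chains with simplicial cochains by means of a correcting sign, and then checks a sign identity.

We also start from the Koszul complex, but replace both cases by one observation. Write the complex as $\k[\Delta]\otimes\bigwedge(e_1,\ldots,e_d)$ with differential given by multiplication, and attach to each vertex $i$, of color $\kappa(i)$, the element $\xi_i=x_ie_{\kappa(i)}$. The differential is then multiplication by $\xi_1+\cdots+\xi_n$, which is the rule for a simplicial coboundary. Factoring as many $\xi_i$ as possible out of each basis element gives an isomorphism of complexes
$$
\text{Koszul complex}\quad\cong\quad
\bigoplus_{S\subseteq[d]}\ \ \bigoplus_{\substack{\text{monomials }u\\ \text{of }\k[\Delta|_S]}}
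\tilde C\big(\text{star of }\supp(u)\text{ in }\Delta|_S\big).
$$
The star is a cone when $u\neq1$, and is $\Delta|_S$ when $u=1$. This is the whole proof. Remark~\ref{earlier-work} discusses the earlier ideas on which it draws.

\subsection{Part 2. Universal parameters and depth}
The face ring of a simplicial poset contains the {\it universal parameters} $\theta_1,\theta_2,\ldots$, where $\theta_j$ is the sum of the variables indexed by faces with $j$ vertices. Extending a result of D.\,E.~Smith \cite[Cor.~6.5]{Smith} on pure simplicial complexes, Adams and Reiner showed \cite[Thm.~5.3]{AR} that the depth of the ring is the length of the longest regular initial segment of this sequence.

Their proof relies on Duval's description of depth through Cohen--Macaulay skeleta \cite{Duval}, and on a theorem of De~Concini, Eisenbud and Procesi about algebras with straightening laws \cite{DEP}. We use neither. Instead we show that the first $\theta_j$ to fail has a finite-dimensional annihilator modulo its predecessors, so that no other element of positive degree can take its place.

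\medskip
Section~\ref{setup} fixes notation, and Section~\ref{main} proves the colorful Hochster formula. Section~\ref{posets} filters the face ring of a simplicial poset by polynomial rings, and Section~\ref{depth} deduces the depth theorem.

\section{Review and set-up}
\label{setup}

\subsection{Stanley--Reisner rings and colorings}
Fix a field $\k$ and a simplicial complex $\Delta$ on $[n]$. Write $\boldx^F=\prod_{i\in F}x_i$, so that
$$
\k[\Delta]=\k[x_1,\ldots,x_n]/(\boldx^F:F\notin\Delta).
$$
By a {\it monomial} of $\k[\Delta]$ we mean a monomial $u$ whose support $\supp(u)=\{i: x_i \text{ divides } u\}$ is a face. These form a $\k$-basis.

\begin{defn}
A {\it proper $d$-coloring} of $\Delta$ is a map $\kappa:[n]\to[d]$ that is injective on each face. For $S\subseteq[d]$, set
$$
\Delta|_S=\{F\in\Delta:\kappa(F)\subseteq S\},\qquad
S^c=[d]\setminus S,\qquad
\epsilon_S=\sum_{j\in S}\epsilon_j,
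$$
where $\epsilon_1,\ldots,\epsilon_d$ are the unit vectors of $\N^d$. Let $\Aut_\kappa(\Delta)$ be the group of automorphisms $g$ of $\Delta$ with $\kappa\circ g=\kappa$.
\end{defn}

Set $\deg x_i=\epsilon_{\kappa(i)}$ and $\deg z_j=\epsilon_j$. Then $\k[\Delta]$ is an $\N^d$-graded module over $A=\k[z_1,\ldots,z_d]$, on which $z_j$ acts as $\gamma_j=\sum_{\kappa(i)=j}x_i$. The group $\Aut_\kappa(\Delta)$ acts on it by graded $A$-module maps.

\subsection{Cochains and stars}
For a simplicial complex $\Gamma$ on $[n]$, the augmented cochain group $\tilde C^{p-1}(\Gamma,\k)$ is spanned by symbols $[i_1,\ldots,i_p]$. A symbol is alternating in its entries, and is zero unless they are distinct and form a face. Choosing one ordering of each face gives a basis. The coboundary is
$$
[i_1,\ldots,i_p]\longmapsto\sum_{i=1}^n\,[i,i_1,\ldots,i_p].
$$
The {\it star} of a face $G$ in $\Gamma$ is the subcomplex $\{F:F\cup G\in\Gamma\}$. If $G=\varnothing$, it is $\Gamma$. Otherwise it is a cone with any vertex of $G$ as apex, so its reduced cohomology vanishes.

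\subsection{The Koszul complex}
\label{koszul}
Let $E$ be the exterior algebra over $\k$ on $e_1,\ldots,e_d$. It has a basis of ordered products $e_T=\prod_{j\in T}e_j$ for $T\subseteq[d]$. We take the Koszul resolution of the $A$-module $\k$ in the form used in \cite[Ch.~17]{Eisenbud}: it is $A\otimes_\k E$, with differential left multiplication by $\sum_j z_je_j$. As a resolution, it has $e_T$ in homological degree $\#T^c$ and multidegree $\epsilon_{T^c}$.

Hence $\Tor^A(\k[\Delta],\k)$ is the homology of the algebra
$$
\K=\k[\Delta]\otimes_\k E
$$
under left multiplication by $\sum_j\gamma_je_j$, with $\Aut_\kappa(\Delta)$ acting on the first factor. The products $v\,e_T$, for $v$ a monomial of $\k[\Delta]$ and $T\subseteq[d]$, form a basis of $\K$.

\section{The colorful Hochster formula}
\label{main}

\begin{thm}[{Adams--Reiner \cite[Thm.~3.3]{AR}}]
\label{colorful}
Let $\kappa$ be a proper $d$-coloring of a simplicial complex $\Delta$. For every $m$ and every $\boldb\in\N^d$, there is an $\Aut_\kappa(\Delta)$-equivariant isomorphism
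$$
\Tor^A_m(\k[\Delta],\k)_\boldb\cong
\begin{cases}
\tilde H^{\#S-m-1}(\Delta|_S,\k)&\text{if }\boldb=\epsilon_S\text{ for some }S\subseteq[d],\\
0&\text{otherwise.}
\end{cases}
$$
\end{thm}

A small example shows the splitting behind the proof.

\begin{example}
Let $\Delta$ consist of the edge $\{1,3\}$ and the isolated vertex $2$, with $\kappa(1)=\kappa(2)=1$ and $\kappa(3)=2$. Put $\xi_1=x_1e_1$, $\xi_2=x_2e_1$ and $\xi_3=x_3e_2$. Here are bases for two multidegrees of $\K$, with each row spanning a direct summand of the complex.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
multidegree & basis & cochains of\\ \hline\hline
$(1,1)$ & $1,\ \ \xi_1,\ \ \xi_2,\ \ \xi_3,\ \ \xi_1\xi_3$ & $\Delta$\\ \hline
$(2,1)$ & $x_1,\ \ \xi_1x_1,\ \ \xi_3x_1,\ \ \xi_1\xi_3x_1$ & the star of vertex $1$\\
        & $x_2,\ \ \xi_2x_2$ & the star of vertex $2$\\ \hline
\end{tabular}
\end{center}
The last two rows are acyclic. The first contributes $\tilde H^0(\Delta,\k)=\k$ to $\Tor_1$, which records the relation $z_2\cdot x_2=0$.
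\end{example}

\begin{proof}[Proof of Theorem~\ref{colorful}]
The elements $\xi_i=x_ie_{\kappa(i)}$ of $\K$ anticommute and square to zero, and the differential of $\K$ is left multiplication by $\sum_j\gamma_je_j=\xi_1+\cdots+\xi_n$. For each $S\subseteq[d]$ and each monomial $u$ with $\supp(u)\in\Delta|_S$, let $\Delta_{S,u}$ be the star of $\supp(u)$ in $\Delta|_S$. We claim that
\begin{equation}
\label{phi}
\varphi:\ \bigoplus_{S,u}\tilde C(\Delta_{S,u},\k)\longrightarrow\K,
\qquad
[i_1,\ldots,i_p]\longmapsto \xi_{i_1}\cdots\xi_{i_p}\cdot u\,e_{S^c}
\end{equation}
is an isomorphism of complexes.

The product in \eqref{phi} is alternating in $i_1,\ldots,i_p$. When these are distinct and form the set $F$, it equals
$$
\boldx^Fu\cdot e_{\kappa(i_1)}\cdots e_{\kappa(i_p)}e_{S^c}.
$$
This is zero unless $F\cup\supp(u)\in\Delta$ and $\kappa(F)\subseteq S$, that is, unless $F\in\Delta_{S,u}$. So $\varphi$ is well defined. It commutes with the differentials because prepending $i$ to a symbol multiplies its image on the left by $\xi_i$.

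Up to sign, $\varphi$ sends the basis element indexed by $(S,u,F)$ to the basis element $v\,e_T$, where $v=\boldx^Fu$ and $T=\kappa(F)\sqcup S^c$. Each pair $(v,T)$ comes from exactly one triple, namely
$$
F=\{i\in\supp(v):\kappa(i)\in T\},\qquad u=v/\boldx^F,\qquad S^c=T\setminus\kappa(F).
$$
Indeed, for these choices the face $F\cup\supp(u)=\supp(v)$ has no color in $S^c$, so the triple is allowed. Conversely, for any triple giving $(v,T)$, the face $\supp(v)$ has no vertex with color in $S^c$ and, by properness, only one vertex of each color in $\kappa(F)$. This forces the stated $F$, hence also $u$ and $S$. The claim follows.

If $u\ne1$, then $\Delta_{S,u}$ is a cone and contributes no cohomology. There remains one summand for each $S$, with $\Delta_{S,1}=\Delta|_S$. On it, $\varphi$ carries $\tilde C^{p-1}(\Delta|_S,\k)$ to multidegree $\epsilon_{\kappa(F)}+\epsilon_{S\setminus\kappa(F)}=\epsilon_S$ and homological degree $m=\#S-p$. It is equivariant there, since each $g\in\Aut_\kappa(\Delta)$ sends $\xi_i$ to $\xi_{g(i)}$ and fixes $e_{S^c}$.
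\end{proof}

\begin{remark}
\label{earlier-work}
Two ingredients of this proof are classical. The first is that simplicial cochains form an exterior face ring, with coboundary given by multiplication by the sum of the variables; see Aramova, Avramov and Herzog \cite{AAH}. The second is that, when all colors are different, each multidegree contains at most one summand of \eqref{phi}, and its star is the {\it lower Koszul simplicial complex} of \cite[Ch.~5]{MS}. For a general coloring, one multidegree contains many stars. What we add is the factorization by the $\xi_i$, which separates these stars and supplies the orientations at the same time.

The vanishing half of Theorem~\ref{colorful} can also be obtained by viewing $\k[\Delta]$ as a square-free $A$-module in the sense of Yanagawa \cite{Yanagawa}. For Hochster's original formula it is often proved by dividing out an acyclic ideal \cite[\S3.2]{BP}, or by a mapping cone argument, as in the recent account \cite[Thm.~3.7]{HSW}, which also uses the cochain form of the Koszul complex. Each of these routes needs a vanishing argument in addition to an identification with cochains.

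Finally, Yu \cite[Thm.~1.2]{Yu} had earlier expressed the cohomology of certain torus quotients of moment-angle complexes through the same subcomplexes $\Delta|_S$, using a cell decomposition and explicit signs. Together with a theorem of Panov \cite{Panov} on free quotients, this gives a topological route to a singly graded, non-equivariant form of the formula.
\end{remark}

\section{Face rings of simplicial posets}
\label{posets}

Let $P$ be a finite {\it simplicial poset}: it has a least element $\varnothing$, and each interval $[\varnothing,F]$ is a Boolean algebra, whose rank we denote by $\rho(F)$. Its elements are the faces of a cell complex $\Delta$.

\begin{defn}[Stanley \cite{Stanley}]
The {\it face ring} $\k[\Delta]$ is the commutative $\k$-algebra with generators $y_F$ of degree $\rho(F)$, for $F\in P$, and relations
$$
y_\varnothing=1,\qquad y_Fy_G=y_{F\wedge G}\sum_H y_H .
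$$
Here $H$ ranges over the minimal upper bounds of $F$ and $G$, and the right side is read as zero if there are none.
\end{defn}

Fix a face $F$, identify the faces below it with their vertex sets, and set $y_G=0$ for all $G\not\le F$. The relations for pairs not both below $F$ become trivial. The others become $y_Gy_{G'}=y_{G\cap G'}\,y_{G\cup G'}$, which together with $y_\varnothing=1$ say exactly that $y_G=\prod_{i\in G}y_i$. We therefore have a surjection
$$
\pi_F:\k[\Delta]\longrightarrow\k[F]:=\k[x_i:i\text{ a vertex of }F]
$$
that sends $y_G$ to $\boldx^G$ for $G\le F$, and whose kernel is $(y_G:G\not\le F)$. It makes the polynomial ring $\k[F]$ a $\k[\Delta]$-module.

The next proposition iterates the removal of a maximal face used in the proof of \cite[Thm.~5.3]{AR}.

\begin{prop}
\label{filtration}
Ignoring gradings, the module $\k[\Delta]$ has a finite filtration whose successive quotients are the modules $\k[F]$ for $F\in P$.
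\end{prop}

\begin{proof}
List the faces as $F_1,\ldots,F_N=\varnothing$ in order of weakly decreasing rank, and let $I_t=(y_{F_1},\ldots,y_{F_t})$. Then $I_0=0$ and $I_N=\k[\Delta]$. Put $F=F_t$. Since $y_F$ generates $I_t/I_{t-1}$, it suffices to show that its annihilator in this quotient is $\ker\pi_F$.

If $G\not\le F$, then every upper bound of $F$ and $G$ precedes $F$ in the list, so $y_Gy_F\in I_{t-1}$. Conversely, no face preceding $F$ lies below $F$, so $\pi_F(I_{t-1})=0$. Thus $ay_F\in I_{t-1}$ implies $\pi_F(a)\,\boldx^F=0$ in the domain $\k[F]$, and so $\pi_F(a)=0$.
\end{proof}

\section{Universal parameters and depth}
\label{depth}

For $j\geq1$, let $\theta_j=\sum_{\rho(F)=j}y_F$. This is zero once $j$ exceeds the rank of $P$. We write $H_1(\theta_1,\ldots,\theta_j;M)$ for first Koszul homology, and use three standard facts.
\begin{enumerate}
\item[(a)] The elementary symmetric polynomials $\sigma_1,\ldots,\sigma_r$ form a regular sequence in $\k[x_1,\ldots,x_r]$, and the quotient by them is finite-dimensional.
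\item[(b)] Koszul homology takes short exact sequences of modules to long exact sequences, and is annihilated by the elements defining it. If $\theta_1,\ldots,\theta_{j-1}$ is $M$-regular, then $H_1(\theta_1,\ldots,\theta_j;M)$ is the kernel of $\theta_j$ on $M/(\theta_1,\ldots,\theta_{j-1})M$ \cite[\S1.6]{BH}.
\item[(c)] All maximal regular sequences in the irrelevant ideal $\k[\Delta]_+$ have the same length, namely $\depth\k[\Delta]$ \cite[\S1.2]{BH}.
\end{enumerate}

\begin{thm}[{Adams--Reiner \cite[Thm.~5.3]{AR}}]
\label{depth-theorem}
For every finite simplicial poset, with cell complex $\Delta$,
$$
\depth\k[\Delta]=\max\{\delta:\theta_1,\ldots,\theta_\delta\text{ is a regular sequence on }\k[\Delta]\}.
$$
\end{thm}

\begin{proof}
We first show that $H_1(\theta_1,\ldots,\theta_j;\k[\Delta])$ is finite-dimensional for every $j$. By Proposition~\ref{filtration} and the long exact sequence, we may replace $\k[\Delta]$ by $\k[F]$. There each $\theta_i$ acts as the elementary symmetric polynomial $\sigma_i$ in $r=\rho(F)$ variables. If $j\le r$, then $H_1$ vanishes by (a) and (b). If $j>r$, then $H_1$ is a finitely generated module over $\k[F]/(\sigma_1,\ldots,\sigma_r)$, so it is finite-dimensional.

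Now let $\delta$ be the maximum in the statement, and let $R=\k[\Delta]/(\theta_1,\ldots,\theta_\delta)$. The kernel of $\theta_{\delta+1}$ on $R$ is a nonzero homogeneous ideal. By (b) and the previous paragraph, it is finite-dimensional, so a nonzero element of top degree in it is annihilated by $\k[\Delta]_+$. Thus $\theta_1,\ldots,\theta_\delta$ is a maximal regular sequence in $\k[\Delta]_+$, and (c) finishes the proof.
\end{proof}

\begin{remark}
The finiteness used here is the idea behind {\it filter-regular sequences}, introduced by Schenzel, Trung and Cuong \cite{STC}. Benson \cite{Benson} applies that notion in a similar way to Dickson invariants in group cohomology.
\end{remark}

\begin{remark}
Adams and Reiner also conjecture \cite[Conj.~6.1]{AR} that Theorem~\ref{colorful}, applied to the barycentric subdivision of $\Delta$, gives the Betti numbers of $\k[\Delta]$ over the universal parameters. We do not address that conjecture; see \cite{AGR} for recently proved cases.
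\end{remark}

\end{document}
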